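\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}

\begin{document}
\title{A short proof of the characterization of linear maps preserving $(p,k)$-norms of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m,n\ge 2$, $1\le k\le mn$ and $2<p<\infty$. Huang, Sze and Zheng proved that the linear maps on the $mn\times mn$ complex matrices that preserve the $(p,k)$-norm of every tensor product $A\otimes B$ are exactly the maps
$$A\otimes B\mapsto U(\varphi_1(A)\otimes\varphi_2(B))V,$$
where $U,V$ are unitary and each $\varphi_s$ is the identity or the transposition. We give a short, self-contained proof. An average over signs shows that tensor products of rank one matrices are sent to rank one matrices, and dividing out a greatest common divisor then produces $U$ and $V$. The same argument proves the multipartite theorem, without induction.
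\end{abstract}

\section{Introduction}

We write $M_n$ for the space of $n\times n$ complex matrices, $I_n$ for its identity, and $A\otimes B$ for the tensor (Kronecker) product of two matrices or vectors. Let $s_1(X)\ge\cdots\ge s_N(X)$ be the singular values of $X\in M_N$. For $p\ge1$ and $1\le k\le N$, the $(p,k)$-norm and the Frobenius norm of $X$ are
$$\|X\|_{(p,k)}=\Big(\sum_{i=1}^k s_i^p(X)\Big)^{1/p}\qquad\text{and}\qquad \|X\|_F=\Big(\sum_{i=1}^N s_i^2(X)\Big)^{1/2}.$$
The choices $k=1$, $p=1$ and $k=N$ give the spectral norm, the Ky Fan norms and the Schatten norms, respectively.

Describing the isometries of a matrix norm is one of the classical linear preserver problems; see \cite{LP} for a survey. Schur \cite{Schur} treated the spectral norm. Following work of Grone and Marcus \cite{GM}, Li and Tsing \cite{LT} proved that, for every $(p,k)$-norm other than the Frobenius norm, the isometries of $M_N$ are the maps $X\mapsto UXV$ and $X\mapsto UX^TV$ with $U,V$ unitary.

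Questions from quantum information, such as the description of the maps preserving separable states \cite{FLPS}, led to problems in which a map on $M_{mn}$ is controlled only on the matrices $A\otimes B$. Fo\v{s}ner, Huang, Li and Sze \cite{FHLS} solved this problem for the Ky Fan and Schatten norms. Huang, Sze and Zheng \cite{HSZ} solved it for the $(p,k)$-norms with $p>2$; see also the thesis \cite{Zheng}. Their proof uses eigenvalue inequalities and a perturbation argument to show, in three stages, that certain images are mutually orthogonal. It then applies the theorem of Li and Tsing block by block and matches the blocks by a commutant and connectedness argument. The case $k=1$ is taken from \cite{FHLS}, and multipartite systems require further inductions and a case distinction on $k$.

Our purpose is to prove the theorems of \cite{HSZ} more simply. We compare the $(p,k)$-norm with the Frobenius norm. The map cannot decrease the Frobenius norm of a tensor product of rank one matrices, and it cannot increase that of a tensor product of unitary matrices. An average over signs forces equality, which shows that tensor products of rank one matrices have rank one images. The form of the map then comes from factoring a rank one matrix of polynomials. No earlier preserver theorem is used, and all $k$ are handled together.

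Both tools have precedents. The averaging identity is the usual many-term parallelogram law, and two-term inequalities of Clarkson type are applied to these problems in \cite{FHLS,HSZ}. The factorization in Lemma \ref{factor}, apart from its assertion about orthonormal columns, is a case of Westwick's theorem \cite[Theorem 3.4]{W}, which extends a theorem of Marcus and Moyls \cite{MM}. Westwick's theorem was applied to rank preservers of tensor products by Huang, Shi and Sze \cite{HSS}, and by Lim in work discussed there. We prove the case we need by the standard greatest common divisor argument over a unique factorization domain. The new step is the reduction to rank one matrices in Claim \ref{cl1}.

Section 2 treats bipartite systems, and Section 3 treats any number of factors.

\section{Bipartite system}

The following is the main theorem of \cite{HSZ}.

\begin{theorem}\label{bi}
Let $m,n\ge2$ and $1\le k\le mn$ be integers, and let $2<p<\infty$. For a linear map $\phi:M_{mn}\to M_{mn}$, the condition
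\begin{equation}\label{hyp}
\|\phi(A\otimes B)\|_{(p,k)}=\|A\otimes B\|_{(p,k)}\qquad (A\in M_m,\ B\in M_n)
\end{equation}
holds exactly when
\begin{equation}\label{form}
\phi(A\otimes B)=U(\varphi_1(A)\otimes\varphi_2(B))V\qquad (A\in M_m,\ B\in M_n)
\end{equation}
for some unitary $U,V\in M_{mn}$, with each of $\varphi_1,\varphi_2$ equal to the identity or to $X\mapsto X^T$.
\end{theorem}

We first fix some notation and prove two lemmas. Vectors are columns, $\|v\|$ is the Euclidean norm, $e_1,e_2,\ldots$ are the standard basis vectors, and $E_{ij}=e_ie_j^T$. Given vectors $v_1,\ldots,v_r$ and $K\subseteq\{1,\ldots,r\}$, put $v_K=\bigotimes_{i\in K}v_i$, with the factors in increasing order of $i$ and $v_\emptyset=1$.

\begin{lemma}\label{compare}
Let $2<p<\infty$, $1\le k\le N$ and $X\in M_N$.
\begin{itemize}
\item[\rm(a)] $\|X\|_{(p,k)}\le\|X\|_F$, with equality if and only if $\operatorname{rank}X\le1$.
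\item[\rm(b)] If $\|X\|_{(p,k)}=\|I_N\|_{(p,k)}$, then $\|X\|_F^2\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $s_i=s_i(X)$. For (a) we may assume $\|X\|_F=1$. Then $\sum_{i=1}^k s_i^p\le s_1^{p-2}\le1$, and equality holds throughout exactly when $s_1=1$, that is, when $X$ has rank one. For (b), the ordering of the $s_i$ and the power mean inequality give
$$\frac1N\sum_{i=1}^N s_i^2\le\frac1k\sum_{i=1}^k s_i^2\le\Big(\frac1k\sum_{i=1}^k s_i^p\Big)^{2/p}=1.\qedhere$$
\end{proof}

\begin{lemma}\label{factor}
Let $f:\mathbb C^{d_1}\times\cdots\times\mathbb C^{d_r}\to M_N$ be multilinear. Suppose $f(v_1,\ldots,v_r)$ has rank one and Frobenius norm one whenever all the $v_i$ are unit vectors. Then there are complementary subsets $K,L$ of $\{1,\ldots,r\}$ and matrices $G,H$, each with $N$ rows and orthonormal columns, such that
\begin{equation}\label{fac}
f(v_1,\ldots,v_r)=G\,v_Kv_L^T\,H^T\qquad\text{for all }v_1,\ldots,v_r.
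\end{equation}
\end{lemma}

\begin{proof}
The entries $f_{ab}$ of $f$ are polynomials in the coordinates of $v_1,\ldots,v_r$. All $2\times2$ minors of $f$ vanish identically, so $f$ has rank one over the field of rational functions. Divide a nonzero column of $f$ by the greatest common divisor of its entries, and call the result $g$. The $b$th column of $f$ equals $h_bg$ for some rational function $h_b$. The denominator of $h_b$, in lowest terms, divides every entry of $g$ and is therefore constant. Thus $f=gh^T$, where $g$ and $h$ are nonzero vectors of polynomials.

Fix $i$. If $g_a\neq0$ and $h_b\ne0$, then $g_ah_b=f_{ab}$ is homogeneous of degree one in $v_i$. Since highest and lowest degrees in $v_i$ both add under multiplication, one of $g_a,h_b$ is linear in $v_i$ and the other does not involve $v_i$. This holds for every such pair $(a,b)$, so one of the vectors $g,h$ is linear in $v_i$ and the other does not involve $v_i$. Let $K$ consist of those $i$ for which $g$ is linear in $v_i$, and let $L$ be its complement. Then $g=Gv_K$ and $h=Hv_L$ for constant matrices $G,H$, which gives (\ref{fac}).

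For unit vectors $v_i$ we have $\|Gv_K\|\,\|Hv_L\|=1$. The two factors depend on disjoint sets of variables, so both are constant. After replacing $(G,H)$ by $(cG,c^{-1}H)$ for a suitable $c>0$, both equal one. Hence $G^*G-I$ is orthogonal, in the trace inner product, to every matrix $v_Kv_K^*=\bigotimes_{i\in K}v_iv_i^*$. These matrices span the full matrix space, because the matrices $v_iv_i^*$ span $M_{d_i}$. So $G^*G=I$, and likewise $H^*H=I$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{bi}.}
The singular values of $A\otimes B$ are the products $s_i(A)s_j(B)$, so (\ref{form}) implies (\ref{hyp}). Conversely, assume (\ref{hyp}) and put $N=mn$.

\begin{claim}\label{cl1}
For all unit vectors $x,y\in\mathbb C^m$ and $z,w\in\mathbb C^n$, the matrix $\phi(xy^T\otimes zw^T)$ has rank one and Frobenius norm one.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl1}.}
Extend $x,y,z,w$ to orthonormal bases $(x_i),(y_i)$ of $\mathbb C^m$ and $(z_j),(w_j)$ of $\mathbb C^n$. The $N$ matrices $T_{ij}=\phi(x_iy_i^T\otimes z_jw_j^T)$ have $(p,k)$-norm one. For any signs $\varepsilon_i,\delta_j\in\{1,-1\}$,
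$$\sum_{i,j}\varepsilon_i\delta_jT_{ij}=\phi\Big(\Big(\sum_i\varepsilon_ix_iy_i^T\Big)\otimes\Big(\sum_j\delta_jz_jw_j^T\Big)\Big)$$
is the image of a tensor product of unitary matrices, so it has the same $(p,k)$-norm as $I_N$. Let $\mathbb E$ denote the average over all choices of signs. Then $\mathbb E(\varepsilon_i\delta_j\varepsilon_r\delta_s)=0$ unless $(i,j)=(r,s)$, so the cross terms cancel when we expand the squared Frobenius norm of this sum and average. Parts (a) and (b) of Lemma \ref{compare} now give
\begin{equation}\label{key}
N=\sum_{i,j}\|T_{ij}\|_{(p,k)}^2\le\sum_{i,j}\|T_{ij}\|_F^2=\mathbb E\,\Big\|\sum_{i,j}\varepsilon_i\delta_jT_{ij}\Big\|_F^2\le N.
\end{equation}
Therefore $\|T_{ij}\|_F=\|T_{ij}\|_{(p,k)}=1$ for all $i,j$, and each $T_{ij}$ has rank one by Lemma \ref{compare}(a). This proves the claim.

\medskip
By Claim \ref{cl1} and Lemma \ref{factor}, there are complementary sets $K,L\subseteq\{1,2,3,4\}$ and matrices $G,H$ with orthonormal columns such that
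\begin{equation}\label{bifac}
\phi(v_1v_2^T\otimes v_3v_4^T)=G\,v_Kv_L^T\,H^T\qquad(v_1,v_2\in\mathbb C^m,\ v_3,v_4\in\mathbb C^n).
\end{equation}

\begin{claim}\label{cl2}
The set $K$ contains exactly one of $1,2$ and exactly one of $3,4$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl2}.}
Suppose $1,2\in K$; the other three cases are symmetric. Let $C=(E_{11}+E_{22})\otimes E_{11}$. By (\ref{bifac}), $\phi(C)=G(a+a')b^TH^T$, where $a,a',b$ are standard basis vectors and $a\ne a'$. So $\phi(C)$ has rank one and $\|\phi(C)\|_{(p,k)}=\sqrt2$. But $C$ has rank two, so $\|C\|_{(p,k)}<\|C\|_F=\sqrt2$ by Lemma \ref{compare}(a). This contradicts (\ref{hyp}) and proves the claim.

\medskip
By Claim \ref{cl2}, $v_K$ and $v_L$ lie in $\mathbb C^{mn}$. Hence $G$ and $H$ are square, and so unitary. Moreover,
$$v_Kv_L^T=\varphi_1(v_1v_2^T)\otimes\varphi_2(v_3v_4^T),$$
where $\varphi_s$ is the identity if $2s-1\in K$ and the transposition if $2s\in K$. Thus (\ref{form}) holds with $U=G$ and $V=H^T$ when $A$ and $B$ have rank one, and by bilinearity it holds for all $A$ and $B$. \qed

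\section{Multipartite system}

Lemmas \ref{compare} and \ref{factor} apply equally to any number of factors, so they also yield the multipartite theorem of \cite{HSZ}. We allow $m=1$, which is the theorem of Li and Tsing for square matrices and $p>2$.

\begin{theorem}\label{multi}
Let $m\ge1$ and $n_1,\ldots,n_m\ge2$ be integers, $N=n_1\cdots n_m$, $1\le k\le N$ and $2<p<\infty$. For a linear map $\phi:M_N\to M_N$, the condition
\begin{equation}\label{mhyp}
\|\phi(A_1\otimes\cdots\otimes A_m)\|_{(p,k)}=\|A_1\otimes\cdots\otimes A_m\|_{(p,k)}\qquad(A_i\in M_{n_i})
\end{equation}
holds exactly when
\begin{equation}\label{mform}
\phi(A_1\otimes\cdots\otimes A_m)=U(\varphi_1(A_1)\otimes\cdots\otimes\varphi_m(A_m))V\qquad(A_i\in M_{n_i})
\end{equation}
for some unitary $U,V\in M_N$, with each $\varphi_i$ equal to the identity or the transposition.
\end{theorem}

\begin{proof}
Sufficiency follows as before. Assume (\ref{mhyp}). For each $i$, take any orthonormal bases $(x_{i,j})_j$ and $(y_{i,j})_j$ of $\mathbb C^{n_i}$ and signs $\varepsilon_{i,1},\ldots,\varepsilon_{i,n_i}$. For each of the $N$ multi-indices $J=(j_1,\ldots,j_m)$, put
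$$T_J=\phi\Big(\bigotimes_{i=1}^m x_{i,j_i}y_{i,j_i}^T\Big)\qquad\text{and}\qquad\varepsilon_J=\prod_{i=1}^m\varepsilon_{i,j_i}.$$
Then $\sum_J\varepsilon_JT_J$ is the image of the tensor product of the unitary matrices $\sum_j\varepsilon_{i,j}x_{i,j}y_{i,j}^T$. If $J\ne J'$, some sign occurs exactly once in $\varepsilon_J\varepsilon_{J'}$, so $\mathbb E(\varepsilon_J\varepsilon_{J'})=0$. As in (\ref{key}),
$$N=\sum_J\|T_J\|_{(p,k)}^2\le\sum_J\|T_J\|_F^2=\mathbb E\,\Big\|\sum_J\varepsilon_JT_J\Big\|_F^2\le N,$$
so every $T_J$ has rank one and Frobenius norm one. Since the bases were arbitrary, Lemma \ref{factor} applies with $r=2m$ and gives
$$\phi\Big(\bigotimes_{i=1}^m v_{2i-1}v_{2i}^T\Big)=G\,v_Kv_L^T\,H^T,$$
where $G$ and $H$ have orthonormal columns.

Suppose that, for some $i$, the indices $2i-1$ and $2i$ both lie in $K$ or both lie in $L$. Let $C$ be the tensor product whose $i$th factor is $E_{11}+E_{22}$ and whose other factors are $E_{11}$. As in Claim \ref{cl2}, $\phi(C)$ has rank one and $\|\phi(C)\|_{(p,k)}=\sqrt2>\|C\|_{(p,k)}$, a contradiction. So $K$ contains exactly one of $2i-1,2i$ for each $i$. Hence $G,H\in M_N$ are unitary and $v_Kv_L^T=\bigotimes_i\varphi_i(v_{2i-1}v_{2i}^T)$, where $\varphi_i$ is the identity if $2i-1\in K$ and the transposition otherwise. Multilinearity gives (\ref{mform}) with $U=G$ and $V=H^T$.
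\end{proof}

\section{Conclusion and remarks}

We have reproved the bipartite and multipartite theorems of \cite{HSZ} for all $p>2$ and all $k$. The only properties of the norm that we used are unitary invariance and the two assertions of Lemma \ref{compare}. Theorems \ref{bi} and \ref{multi} therefore hold for every unitarily invariant norm satisfying that lemma. Examples are the weighted norms $\big(\sum_i c_is_i^p(X)\big)^{1/p}$ with $p>2$ and $1=c_1\ge\cdots\ge c_N\ge0$. For these, (a) is proved as above, and (b) follows from Chebyshev's sum inequality and the weighted power mean inequality.

The argument also works if the inequalities in both parts of Lemma \ref{compare} are reversed and the equality case in (a) is kept. One simply reverses the inequalities in (\ref{key}) and in Claim \ref{cl2}, and their counterparts in Section 3. This recovers the results of \cite{FHLS} for the Schatten $p$-norms with $1\le p<2$, including the trace norm.

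When $1<p\le2$ and $2\le k<N$, neither version of Lemma \ref{compare} holds: $E_{11}+E_{22}$ violates (a), and $I_k\oplus0$ violates the reverse of (b). This range was left open in \cite{HSZ}, and the present argument does not settle it.

\end{document}
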